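# A short proof of propagation of chaos for mild solutions of mean-field SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criens proved propagation of chaos for weakly interacting semilinear SPDEs with a compact semigroup and continuous coefficients, assuming uniqueness in law for the limit equation. We give a short, self-contained proof that never leaves the mild formulation. One estimate for the increments $X_t-S_{t-s}X_s$ confines the empirical measures to a compact set. On that set, quadratic tests detect the non-solutions, and a finite cover finishes the proof.

## 1. The theorem

Let $E,H$ be separable real Hilbert spaces, and let $A$ generate a $C_0$-semigroup $S$ on $E$. Fix
$$0<\alpha<\tfrac12,\qquad p>1/\alpha,\qquad 1\le q<p .$$
In particular $p>2$. Write $\mathcal P_q(E)$ for the $q$-Wasserstein space, and $\|\nu\|_p=(\int|z|^p\,\nu(dz))^{1/p}$. The coefficients $b$ and $\sigma$ map $\mathbb R_+\times E\times\mathcal P_q(E)$ to $E$ and $L(H,E)$ respectively. The maps $b$ and $\sigma v$, $v\in H$, are Borel.

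Let $\mathcal C=C(\mathbb R_+,E)$, with the seminorms $\|x\|_T=\sup_{t\le T}|x_t|$, and give $\mathcal P(\mathcal C)$ the weak topology. For $m\in\mathcal P(\mathcal C)$, write $m_t$ for its marginals and $m(\varphi)=\int\varphi\,dm$. Let $\mathsf w_T$ be the $q$-Wasserstein distance between restrictions to $C([0,T],E)$.

A *solution* of the McKean–Vlasov equation with initial law $\eta$ is a continuous adapted process $X$, on some stochastic basis carrying a cylindrical Brownian motion $W$ on $H$, whose law $m$ satisfies $m_0=\eta$ and
$$X_t=S_tX_0+\int_0^tS_{t-r}\,b(r,X_r,m_r)\,dr+\int_0^tS_{t-r}\,\sigma(r,X_r,m_r)\,dW_r. \tag{1}$$
It is a *$p$-solution* if $t\mapsto m_t$ is continuous in $\mathcal P_p(E)$. It suffices to check (1) almost surely for each $t$: under (H2) below the other terms are continuous, so the stochastic convolution then has a continuous version.

We assume the following.

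**(H1)** $S_t$ is compact for every $t>0$.

**(H2)** For each $T$ there are a constant $C$ and a Borel function $f\ge0$ with $\int_0^T r^{-2\alpha}f(r)^2dr<\infty$ such that, for $0<r,t\le T$, $z\in E$ and $\nu\in\mathcal P_p(E)$,
$$\|S_t\sigma(r,z,\nu)\|_{\rm HS}\le f(t)(1+|z|+\|\nu\|_p),$$
$$|b(r,z,\nu)|+\|\sigma(r,z,\nu)\|_{L(H,E)}\le C(1+|z|+\|\nu\|_p).$$

**(H3)** For $r>0$ and $y\in D(A^*)$, the functions $\langle b(r,\cdot,\cdot),y\rangle$ and $|\sigma(r,\cdot,\cdot)^*y|$ are continuous on $E\times\mathcal P_q(E)$.

**(H4)** For each $N$ we are given continuous adapted processes $X^{N,1},\dots,X^{N,N}$ and independent cylindrical Brownian motions $W^1,\dots,W^N$. Each pair $(X^{N,i},W^i)$ satisfies (1) with $m$ replaced by
$$L^N=\frac1N\sum_{i=1}^N\delta_{X^{N,i}}.$$
Moreover, $L_0^N\to\eta$ weakly in probability, and $\sup_N\mathbb E\|L_0^N\|_p^p<\infty$.

**Theorem.** *Assume (H1)–(H4), and that any two $p$-solutions have the same law. Then a $p$-solution exists, and its law $m^*$ satisfies*
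$$\lim_{N\to\infty}\mathbb E\big[\mathsf w_T(L^N,m^*)^q\big]=0\qquad\text{for every }T>0. \tag{2}$$
*If the particles are exchangeable, then for every $k$ the law of $(X^{N,1},\dots,X^{N,k})$ converges weakly to $(m^*)^{\otimes k}$ on $\mathcal C^k$.*

This contains the main theorem of Criens [2, Theorem 3.3], whose $(p',p^\circ,\mu)$ is our $(p,q,b)$. He assumes symmetric initial laws and uniqueness in law for the particle system. These imply exchangeability, since a permutation of a solution is a solution. We need neither assumption for (2). We also drop the local boundedness requirement in his condition (C).

### Previous results and what is new

The compactness–uniqueness approach to mean-field limits is classical; see Gärtner [7] and Sznitman [15]. Bhatt, Kallianpur, Karandikar and Xiong [1] treated Hilbert-space diffusions with Lipschitz coefficients, using a Kolmogorov-type criterion under spectral assumptions on $A$. The later results [3, 11, 12] concern the variational framework, with different hypotheses. The only proof we know at the present generality is that of [2].

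Our contribution is a simpler proof. It is still a compactness argument, but it makes the following replacements.

| In [2] | Here |
|---|---|
| Factorization formula [5] and compactness of fractional convolution operators [8] | Fixed-time moments and a dyadic telescoping sum |
| Generator martingale problem, truncation, localization, and both directions of the weak–mild equivalence [13] | The product rule for martingales read directly from (1) |
| Tightness of random measures in two topologies, a random limit, and a countable core for $A^*$ | One coercive function and a finite cover |
| Representation theorem for cylindrical martingales in Banach spaces [14] | Gram–Schmidt, carried out below |

The ingredients have precedents. Increments twisted by a semigroup appear in Gubinelli and Tindel [9], and the dyadic argument is Kolmogorov's. The process $t\mapsto S_{T-t}X_t$ underlies the mild Itô formula [4]. Lemma 3 adapts Doob's classical representation argument, and ends with a bracket computation as in [10]. The finite cover is familiar from large deviation upper bounds.

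We use only textbook facts (see [6] for stochastic integration):

- the theorems of Prokhorov and Skorokhod;
- the calculus of real continuous local martingales, including Lévy's characterization;
- the Burkholder–Davis–Gundy (BDG) bound $\mathbb E|\int\phi\,dW|^\ell\le C_\ell\,\mathbb E(\int\|\phi\|_{\rm HS}^2dr)^{\ell/2}$, for $\ell>0$;
- the fact that $S^*$ is a $C_0$-semigroup leaving the dense subspace $D(A^*)$ invariant.

Constants $C$ may depend on the time horizon and on a fixed test, but never on $N$.

## 2. A compact set for the empirical measures

We write $X^i$ for $X^{N,i}$. For a family of random variables $Y=(Y^i)_{i\le N}$, put
$$[\![Y]\!]=\Big(\frac1N\sum_{i=1}^N\mathbb E|Y^i|^p\Big)^{1/p}.$$
This is the $L^p$ norm on $\Omega\times\{1,\dots,N\}$.

**Lemma 1.** *For $0\le s\le t\le T$, we have $[\![X_t-S_{t-s}X_s]\!]\le C(t-s)^\alpha$.*

*Proof.* Let $\tau=\inf\{t:\max_i|X^i_t|\ge n\}$, and set
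$$\psi^i_r=1_{r<\tau}\big(1+|X_r^i|+\|L^N_r\|_p\big),\qquad u(r)=[\![\psi_r]\!]^2,\qquad \kappa=1+f^2 .$$
The function $u$ is bounded. Since $\|L^N_r\|_p^p=\frac1N\sum_i|X^i_r|^p$, we also have $u(r)^{1/2}\le1+2[\![1_{r<\tau}X_r]\!]$.

The increment $X^i_t-S_{t-s}X^i_s$ is the sum of the two integrals in (1), taken over $[s,t]$. On $\{t<\tau\}$ we may insert $1_{r<\tau}$ in both. Thus (H2), Cauchy–Schwarz and BDG give
$$\mathbb E\big[1_{t<\tau}|X^i_t-S_{t-s}X^i_s|^p\big]\le C\,\mathbb E\Big(\int_s^t\kappa(t-r)(\psi_r^i)^2dr\Big)^{p/2}.$$
Average over $i$ and apply Minkowski's inequality in $L^{p/2}$:
$$[\![1_{t<\tau}(X_t-S_{t-s}X_s)]\!]^2\le C\int_s^t\kappa(t-r)u(r)\,dr. \tag{3}$$

Taking $s=0$ gives $u(t)\le C_1+C_1\int_0^t\kappa(t-r)u(r)\,dr$, with $C_1$ independent of $n$ and $N$. Choose $\lambda>0$ with $C_1\int_0^Te^{-\lambda r}\kappa(r)\,dr\le\frac12$. Then $\sup_{t\le T}e^{-\lambda t}u(t)\le2C_1$. Insert this bound in (3), use
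$$\int_0^\delta\kappa(r)\,dr\le \delta+\delta^{2\alpha}\int_0^Tr^{-2\alpha}f(r)^2dr\le C\delta^{2\alpha}\qquad(\delta\le T),$$
and let $n\to\infty$. ∎

**Lemma 2.** *There is a function $\Phi:\mathcal C\to[0,\infty]$ with compact sublevel sets such that*
$$\sup_N\mathbb E\,L^N(\Phi)<\infty\qquad\text{and}\qquad\|x\|_T^p\le C_T\Phi(x)\quad\text{for all }x,T.$$

*Proof.* Fix $0<\beta<\alpha-1/p$. For $T\in\mathbb N$, put $\delta_n=T2^{-n}$ and
$$\Delta_n(x)=\max_{0\le k<2^n}|x_{(k+1)\delta_n}-S_{\delta_n}x_{k\delta_n}|,\qquad \Lambda_T(x)=|x_0|+\sum_{n\ge0}2^{\beta n}\Delta_n(x).$$
Bounding the maximum of $p$-th powers by their sum, Lemma 1 gives $[\![\Delta_n(X)]\!]\le C2^{n/p-n\alpha}$. Hence $\sup_N[\![\Lambda_T(X)]\!]<\infty$.

Approximate a path $x$ on $[0,T)$ by
$$x^n_t=S_{t-k\delta_n}x_{k\delta_n},\qquad k\delta_n\le t<(k+1)\delta_n .$$
Then $x^0_t=S_tx_0$ and $x_t^n\to x_t$. The difference $x^n_t-x^{n-1}_t$ vanishes for even $k$. For odd $k$ it equals $S_{t-k\delta_n}(x_{k\delta_n}-S_{\delta_n}x_{(k-1)\delta_n})$, which has norm at most $C\Delta_n(x)$. Telescoping gives
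$$\|x\|_T\le C\Lambda_T(x),\qquad \sup_{t<T}|x_t-x^n_t|\le C2^{-\beta n}\Lambda_T(x). \tag{4}$$

The mean initial laws $\mathbb EL^N_0$ converge weakly to $\eta$. So there are increasing compact sets $K_j\subset E$ with $\mathbb EL_0^N(K_j^c)\le2^{-j}$ for all $N$. Choose $c_T>0$ with $c_T\sup_N[\![\Lambda_T(X)]\!]^p\le2^{-T}$, and define
$$\Phi(x)=\sum_{j\ge1}1_{x_0\notin K_j}+\sum_{T\ge1}c_T\Lambda_T(x)^p .$$
This function is lower semicontinuous and satisfies both bounds. It remains to show that $\mathcal B=\{\Phi\le R\}$ is totally bounded in each seminorm $\|\cdot\|_T$.

On $\mathcal B$, both $\Lambda_T$ and $\|\cdot\|_T$ are bounded, and $x_0$ lies in a fixed $K_j$. If $t>0$ is a grid point, then for all large $n$
$$|x_t-S_{\delta_n}x_{t-\delta_n}|\le2^{-\beta n}\Lambda_T(x).$$
Since $S_{\delta_n}$ is compact, $\{x_t:x\in\mathcal B\}$ is totally bounded. Each $x^n$ is a Lipschitz function of finitely many grid values, so $\{x^n:x\in\mathcal B\}$ is totally bounded in the uniform norm. By (4), so is $\mathcal B$. ∎

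By Markov's inequality, Prokhorov's theorem and lower semicontinuity,
$$\mathcal K_R=\{m\in\mathcal P(\mathcal C):m(\Phi)\le R\}\ \text{ is compact},\qquad \mathbb P(L^N\notin\mathcal K_R)\le C/R. \tag{5}$$

## 3. Quadratic tests

Let $\mathcal M$ be the set of $m\in\mathcal P(\mathcal C)$ with $m(\|\cdot\|_T^p)<\infty$ for all $T$. It contains every $\mathcal K_R$ and every empirical measure. For $m\in\mathcal M$, the map $t\mapsto m_t$ is continuous in $\mathcal P_p(E)$ by dominated convergence.

Choose a countable set $D\subset D(A^*)$ that is dense in $E$, and enumerate $\mathbb Q_{>0}\times D$ as $(t_k,y_k)_{k\ge1}$. For $(x,m)\in\mathcal C\times\mathcal M$ and $t\le t_k$, define
$$M^k_t=\Big\langle S_{t_k-t}x_t-S_{t_k}x_0-\int_0^tS_{t_k-r}\,b(r,x_r,m_r)\,dr,\ y_k\Big\rangle,\qquad h^k_t=\sigma(t,x_t,m_t)^*S^*_{t_k-t}y_k .$$
For $t>t_k$, put $M_t^k=M^k_{t_k}$ and $h^k_t=0$. Applying $S_{t_k-t}$ to (1) and pairing with $y_k$ shows that (1) implies
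$$M^k=\int_0^\cdot\langle h^k_r,dW_r\rangle,\qquad k\ge1. \tag{6}$$

Also put $M^0=1$, $h^0=0$, and
$$G^{jk}_t=M^j_tM^k_t-\int_0^t\langle h^j_r,h^k_r\rangle\,dr,\qquad j,k\ge0 .$$
Let $\rho_T(x,m)=1+\|x\|_T+m(\|\cdot\|_T^p)^{1/p}$. By (H2),
$$|M^k_t|+|h^k_t|\le C\rho_T,\qquad|G^{jk}_t|\le C\rho_T^2\qquad(0<t\le T). \tag{7}$$

**Lemma 3.** *Let $m\in\mathcal M$ with $m_0=\eta$. If every $G^{jk}(\cdot,m)$ is a local martingale under $m$ in the canonical filtration, then $m$ is the law of a $p$-solution.*

*Proof.* Extend $(\mathcal C,m)$ by an independent cylindrical Brownian motion $\widetilde W$, and take the usual augmentation of the product filtration. Since $G^{0k}=M^k$, the $M^k$ are continuous local martingales with
$$[M^j,M^k]=\int\langle h^j,h^k\rangle\,dr .$$

Apply Gram–Schmidt to $h^1,h^2,\dots$ at each time and each outcome, and perform the same operations on $dM^1,dM^2,\dots$. That is, define recursively, with $a^k=|g^k|^{-1}1_{g^k\ne0}$,
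$$g^k=h^k-\sum_{1\le j<k}\langle h^k,e^j\rangle e^j,\qquad e^k=a^kg^k,$$
$$U^k=M^k-\sum_{1\le j<k}\int\langle h^k,e^j\rangle\,dB^j,\qquad B^k=\int a^k\,dU^k .$$
Match $M^k,U^k,B^k$ with $h^k,g^k,e^k$. By induction and bilinearity, the bracket of any two of these local martingales is the time integral of the inner product of the matching vectors. As $|e^k|\in\{0,1\}$, the same induction shows that all the integrals exist.

The $e^k$ are orthogonal, and the projection $\Pi v=\sum_k\langle v,e^k\rangle e^k$ fixes every $h^k$. For $v\in H$, set
$$W(v)=\sum_k\int\langle v,e^k\rangle\,dB^k+\int\langle v-\Pi v,d\widetilde W\rangle .$$
The summands are orthogonal martingales whose brackets add up to $t|v|^2$. So the series converges in $L^2$, locally uniformly in time. By Lévy's theorem, the linear family $W$ is a cylindrical Brownian motion. Moreover,
$$[M^k,W(v)]=\int\langle h^k,\Pi v\rangle\,dr=\int\langle h^k,v\rangle\,dr .$$
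Expanding $J=\int\langle h^k,dW\rangle$ in an orthonormal basis of $H$ gives $[M^k,J]=\int|h^k|^2dr=[M^k]=[J]$. Hence $[M^k-J]=0$, which is (6).

At time $t_k$, identity (6) is equation (1) paired with $y_k$. So (1), paired with any $y\in D$, holds at rational times. Both sides are continuous in probability in $t$. For the stochastic term, this is because the integrand $1_{r\le t}\,\sigma(r,x_r,m_r)^*S^*_{t-r}y$ is pathwise continuous in $t$ as an element of $L^2(dr;H)$, by (H2). As $D$ is countable and dense, (1) holds for every $t$. ∎

Call a function $Z$ on $\mathcal M$ a *test* if it has one of the forms
$$Z(m)=m_0(\chi)-\eta(\chi),\qquad Z(m)=\int\big(G_t^{jk}-G_s^{jk}\big)(x,m)\,\varphi(x)\,m(dx).$$
Here $\chi\in C_b(E)$, $0\le s<t$, and $\varphi\in C_b(\mathcal C)$ depends only on $x|_{[0,s]}$. If all tests vanish at $m$, then $m_0=\eta$ and every $G^{jk}(\cdot,m)$ is an $m$-martingale. By Lemma 3, $m$ is then the law of a $p$-solution.

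**Lemma 4.**

*(a) If $m^n\to m$ in $\mathcal K_R$, then $\mathsf w_T(m^n,m)\to0$ for every $T$, and $Z(m^n)\to Z(m)$ for every test $Z$.*

*(b) For every test $Z$, we have $Z(L^N)\to0$ in probability.*

*Proof.* For tests of the first form, continuity is clear and (b) is part of (H4). Let $Z$ have the second form.

(a) By Skorokhod's theorem, take $Y^n\sim m^n$ and $Y\sim m$ with $Y^n\to Y$ almost surely in $\mathcal C$. The variables $\|Y^n\|_T$ are bounded in $L^p$, and $q<p$. Therefore
$$\mathsf w_T(m^n,m)^q\le\mathbb E\|Y^n-Y\|_T^q\to0 .$$
In particular, $m^n_r\to m_r$ in $\mathcal P_q(E)$ for every $r$.

The vectors $S^*_{t_k-r}y_k$ lie in $D(A^*)$. By (H3) and polarization, the integrands in $M^k(Y^n,m^n)$ and $G^{jk}(Y^n,m^n)$ converge for each $r>0$. For almost every outcome, (H2) bounds them uniformly in $n$ and $0<r\le t$. Hence $G^{jk}_t(Y^n,m^n)\to G^{jk}_t(Y,m)$ almost surely, and likewise at time $s$. By (7), these variables are bounded in $L^{p/2}$. Since $p/2>1$, we get $Z(m^n)\to Z(m)$.

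(b) Identity (6) holds at $(x,m)=(X^i,L^N)$ with $W=W^i$. The product rule gives
$$Z(L^N)=\frac1N\sum_{i=1}^N\int_s^t\varphi(X^i)\,\big\langle(M^j_rh^k_r+M_r^kh_r^j)(X^i,L^N),\,dW^i_r\big\rangle .$$
The $N$ integrals have zero mutual brackets, because the $W^i$ are independent. By (7), the $i$-th integrand is bounded by $C\rho_i^2$, where $\rho_i=\rho_t(X^i,L^N)$. Let $\ell=\min(p/2,2)\in(1,2]$. By BDG and Lemma 2,
$$\mathbb E|Z(L^N)|^\ell\le\frac C{N^{\ell}}\,\mathbb E\Big(\sum_i\rho_i^4\Big)^{\ell/2}\le\frac C{N^{\ell}}\sum_i\mathbb E\rho_i^{2\ell}\le CN^{1-\ell}\to0 .\qquad∎$$

## 4. Proof of the theorem

Let $F\subset\mathcal K_R$ be closed and contain no law of a $p$-solution. At each point of $F$, some test is nonzero. Tests are continuous on the compact set $F$, so finitely many of them satisfy $|Z_1|+\dots+|Z_n|\ge c>0$ on $F$. By Lemma 4(b),
$$\mathbb P(L^N\in F)\to0. \tag{8}$$

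By (5), this conclusion fails for $F=\mathcal K_R$ when $R$ is large. So $\mathcal K_R$ contains the law $m^*$ of a $p$-solution. By assumption there is no other such law.

Let $\Psi:\mathcal M\to\mathbb R$ be Borel, and continuous on each $\mathcal K_R$. Apply (8) to
$$F=\{m\in\mathcal K_R:|\Psi(m)-\Psi(m^*)|\ge\varepsilon\},$$
and then let $R\to\infty$ in (5). This shows that $\Psi(L^N)\to\Psi(m^*)$ in probability.

First take $\Psi=\mathsf w_T(\cdot,m^*)$, which is allowed by Lemma 4(a). We have
$$\Psi(L^N)^p\le C\big(L^N(\Phi)+m^*(\Phi)\big),$$
so $\Psi(L^N)$ is bounded in $L^p$. It therefore tends to $0$ in $L^q$, which is (2).

Next take $\Psi(m)=m^{\otimes k}(\varphi)$ with $\varphi\in C_b(\mathcal C^k)$. This function is bounded and continuous, so $\mathbb E\Psi(L^N)\to(m^*)^{\otimes k}(\varphi)$. The fraction of $k$-tuples of indices with a repetition is at most $k^2/(2N)$. For exchangeable particles, it follows that
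$$\big|\mathbb E\varphi(X^{N,1},\dots,X^{N,k})-\mathbb E\Psi(L^N)\big|\le k^2\|\varphi\|_\infty/N .$$
This completes the proof. ∎

## 5. A by-product: existence without a particle system

This section is not needed for the theorem. It shows that the same lemmas give the two existence results [2, Theorems 2.8 and 2.5].

**Proposition.** *Assume (H1).*

*(a) If (H2) and (H3) hold and $\eta\in\mathcal P_p(E)$, then a $p$-solution exists.*

*(b) Suppose that the coefficients are defined for all $\nu\in\mathcal P(E)$, that (H2) holds for all such $\nu$ without the term $\|\nu\|_p$, and that (H3) holds for the weak topology. Then a solution exists for every $\eta\in\mathcal P(E)$.*

*Proof.* In case (a), put $\theta=1$. In case (b), put $\theta(x)=(1+|x_0|)^{-1}$, and omit the moments of measures from $\psi$ and $\rho_T$. In that case the definitions of Section 3 and the proof of Lemma 3 apply to every $m\in\mathcal P(\mathcal C)$, with "solution" in place of "$p$-solution".

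Let $r'=\lfloor nr\rfloor/n$. From a fixed $X_0\sim\eta$, define the Euler approximation $X^n$ by (1), with the coefficients evaluated at $(r,X^n_{r'},\mathrm{Law}(X^n_{r'}))$. By induction over the steps, $\theta X^n_t$ is bounded in $L^p$ on bounded time intervals.

The proof of Lemma 1 applies to $\theta X^n$, without stopping and with
$$\psi_r=\theta\big(1+|X^n_{r'}|+\|\mathrm{Law}(X^n_{r'})\|_p\big).$$
Its integral inequality becomes $u(t)\le C_1+C_1\int_0^{t'}\kappa(t'-r)u(r)\,dr$. Since $t'\le t$, we get the same bounds, uniformly in $n$.

The dyadic approximations of $\theta X^n$ from Lemma 2 use only grid values, and they converge uniformly almost surely. At level $l$ their jumps are at most $\Delta_l\to0$, so the limit is continuous. By the increment bound, it is a version of $\theta X^n$. The proof of Lemma 2 now shows that $(\theta X^n)$ is tight and that $\sup_n\mathbb E\|\theta X^n\|^p_T<\infty$. Since $1/\theta$ is one fixed finite random variable, $(X^n)$ is tight too.

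Let $m^n$ be the law of $X^n$. Along a subsequence, take $Y^n\sim m^n$ converging almost surely to some $Y\sim m$. In case (a), $m\in\mathcal M$ by Fatou's lemma. In both cases $(Y^n_{r'},m^n_{r'})\to(Y_r,m_r)$ in the topology assumed in (H3).

Define $G^{jk,n}$ like $G^{jk}$, but with the Euler coefficients. By the product rule, $\theta^2G^{jk,n}(\cdot,m^n)$ is a local martingale under $m^n$. By (7), its supremum over $[0,T]$ is bounded in $L^{p/2}$ uniformly in $n$, so it is a martingale. As in Lemma 4(a),
$$\theta(Y^n)^2G_t^{jk,n}(Y^n,m^n)\to\theta(Y)^2G_t^{jk}(Y,m)\qquad\text{almost surely and in }L^1 .$$
Thus $\theta^2G^{jk}(\cdot,m)$ is an $m$-martingale. Since $\theta>0$ depends only on $x_0$, each $G^{jk}(\cdot,m)$ is a local martingale. Lemma 3 finishes the proof. ∎
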